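\documentclass[12pt,leqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\modulus}{mod}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Wandering domains with uniformly perfect boundary]
{A characterization of multiply connected wandering domains
with uniformly perfect boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for the boundary of a
multiply connected wandering domain of an entire function to be
uniformly perfect. It applies to all such domains. We also determine
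how far the hypothesis on the critical points in a criterion of
Bergweiler and Zheng can be relaxed, and we show that it cannot be
omitted. As an application we find the sharp growth condition under
which a uniformly perfect boundary excludes infinite eventual outer
connectivity.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $f$ be a transcendental entire function. The largest open set on
which the iterates $f^k$ form a normal family is the \emph{Fatou set}
$F(f)$, and its complement is the \emph{Julia set} $J(f)$; we refer
to~\cite{Ber} for the basic theory. A component $U$ of $F(f)$ is a
\emph{wandering domain} if the sets $f^k(U)$ lie in pairwise distinct
components. The first example, due to Baker~\cite{Baker76}, is multiply
connected, and Baker~\cite{Baker75,Baker84} also showed that every
multiply connected component of $F(f)$ wanders. A recent survey of
these domains is~\cite{DN}.

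We write $D(a,r)$ for the open disk with centre $a$ and radius $r$, and
$\ann(0;r,R)=\{z:r<|z|<R\}$. An \emph{annulus} is any doubly connected
domain, and its modulus is normalized by
$\modulus(\ann(0;r,R))=\log(R/r)/(2\pi)$. For a bounded domain $G$ we
denote by $\wt G$ the simply connected domain obtained by filling in
the bounded complementary components. Zeros and critical points are
always counted with multiplicity, and $\nu(G,g)$ is the number of zeros
of $g$ in $G$.

We shall use the following facts. Part (i) is due to
Baker~\cite{Baker84}. The other parts were proved by Bergweiler, Rippon
and Stallard~\cite[Theorems 1.1--1.3]{BRS}, with (ii) improving a
result of Zheng~\cite{Zheng}.

\begin{thma}
Let $U=U_0$ be a multiply connected wandering domain of $f$, let
$z_0\in U$, and put $U_k=f^k(U)$ and $r_k=|f^k(z_0)|$.
\begin{itemize}
\item[(i)] Each $U_k$ is a bounded component of $F(f)$, the map
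$f:U_k\to U_{k+1}$ is proper, and $\dist(0,U_k)\to\infty$. For large
$k$, the set $U_k\cup\{0\}$ lies in a bounded complementary component
of $U_{k+1}$.
\item[(ii)] There exists $\alpha\in(0,1)$ such that
$\ann(0;r_k^{1-\alpha},r_k^{1+\alpha})\subset U_k$ for large $k$.
\item[(iii)] Let $B_k=\ann(0;\rho_k,\sigma_k)$ be the largest annulus
of this form with $f^k(z_0)\in B_k\subset U_k$. If $E\subset U$ is
compact, then $f^k(E)\subset B_k$ for large $k$.
\item[(iv)] The limit $h=\lim_{k\to\infty}\log|f^k|/\log r_k$ is a
non-constant positive harmonic function in $U$.
\end{itemize}
\end{thma}

This notation is kept throughout. Following~\cite{BRS}, we say that $U$
has \emph{eventual inner connectivity}~$2$ if $U_k\cap D(0,r_k)$ is
doubly connected for large $k$, and \emph{eventual outer
connectivity}~$2$ if $U_k\setminus\overline{D(0,r_k)}$ is doubly
connected for large $k$. In both cases the only alternative is infinite
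connectivity.

A compact set is \emph{uniformly perfect}, in the sense of Beardon and
Pommerenke~\cite{BP,Pom}, if the annuli which separate it have bounded
moduli. Thus $\partial U$ is uniformly perfect if and only if
\[
\mu(U):=\sup\{\modulus(Y): Y\subset U\text{ is an annulus with }
\wt Y\not\subset U\}<\infty .
\]
Julia sets of rational functions are uniformly perfect~\cite{Hin,MR},
whereas $J(f)$ is not, by~(ii). Bergweiler and Zheng~\cite{BZ} showed
that for the boundary of an infinitely connected wandering domain both
cases occur. Whether the boundary is uniformly perfect does not change
when $U$ is replaced by some $U_k$; see~\cite[Lemma~2.6]{BZ}. Denoting
by $K_k$ the complementary component of $U_k$ that contains $0$, we may
and will therefore assume that
\begin{equation}\label{norm}
K_0\text{ is a bounded neighbourhood of }0
\quad\text{and}\quad
\wt{U_k}\subset K_{k+1}\ \text{ for all }k\geq0 .
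\end{equation}

Put $n_k=\nu(\wt{U_k},f)$ and $m_k=\nu(K_k,f)$, and let $l_k$ be the
number of critical points in $\wt{U_k}$ that are not mapped into
$K_{k+1}$. The main result of~\cite{BZ} is the following criterion.

\begin{thmb}
Assume that
\begin{equation}\label{lm}
l_k<m_k\quad\text{for large }k.
\end{equation}
Assume further that, along a sequence of indices $k$, the domain $U_k$
contains a critical point and there is an annulus
$A_{k+1}\subset U_{k+1}$ which surrounds $K_{k+1}$, separates it from
the critical values in $U_{k+1}$, and satisfies
\begin{equation}\label{big}
\frac{\modulus(A_{k+1})}{n_k-m_k}\to\infty .
\end{equation}
Then $\partial U$ is not uniformly perfect.
\end{thmb}

As far as we know, this is the only general criterion in the
literature. The later papers~\cite{BRS,FR} describe the geometry of
$U_k$ near the orbit of a given point, while uniform perfectness
concerns the whole of one domain. Theorem~B leaves two questions open:
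whether there is a condition that is both necessary and sufficient, and
whether~\eqref{lm} is needed. Our first result answers the first
question, with no hypothesis on $f$.

\begin{thm}\label{thm1}
For large $k$ put
\[
\Theta_k=\sup\frac{\log(R/\rho_k)}{2\pi\,\nu(W,f^k)},
\]
where the supremum is over all $R\in(\rho_k,\sigma_k]$ and all
components $W$ of $\{z:|f^k(z)|<R\}$ in $\wt U$. Then
\begin{equation}\label{two}
\frac12\sup_k\Theta_k\leq\mu(U)\leq\pi\liminf_{k\to\infty}\Theta_k+1 .
\end{equation}
In particular, $\partial U$ is uniformly perfect if and only if there
exists $c>0$ such that, for all large $k$, each of these components
contains at least $c\log(R/\rho_k)$ zeros of $f^k$.
\end{thm}

For applications one wants a condition on $f$ rather than on its
iterates. We call $(A,V)$ a \emph{pair of order} $k$ if
$A=\ann(0;r,R)\subset U_{k+1}$ and $V$ is a component of
$\{z:|f(z)|<R\}$ in $\wt{U_k}$ with $0\notin V$. We denote by
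$\delta(V)$ the least degree with which $f^k$ maps a component of
$f^{-k}(V)\cap\wt U$ onto $V$. We also put
\[
\Lambda_k=\sup\frac{\modulus(A)}{\nu(V,f)}
\qquad\text{and}\qquad
\theta_k=1-\frac{l_k}{n_k},
\]
where the supremum is over the pairs of order $k$, and $\Lambda_k=0$ if
there are none. The next result is the exact form of Theorem~B.

\begin{thm}\label{thm2}
The boundary of $U$ is uniformly perfect if and only if
\begin{equation}\label{exact}
\sup\frac{\modulus(A)}{\nu(V,f)\,\delta(V)}<\infty,
\end{equation}
the supremum being taken over the pairs of all orders. Moreover, for
large $k$ the pairs $(A,V)$ of order $k$ have the following properties:
\begin{itemize}
\item[(i)] $\delta(V)\leq 2/\theta_{k-1}$;
\item[(ii)] there is a point $\zeta_k$ such that $\delta(V)=1$ whenever
$\zeta_k\notin V$. If $\partial U$ is uniformly perfect, then $\zeta_k$
can be taken to be $0$ or a zero of $f$ in $D(0,r_k)$.
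\end{itemize}
\end{thm}

So the iterates enter only through one exceptional point for each $k$.
Often they do not enter at all.

\begin{thm}\label{thm3}
If $(\Lambda_k)$ is bounded, then $\partial U$ is uniformly perfect. If
$\partial U$ is uniformly perfect, then $(\theta_{k-1}\Lambda_k)$ is
bounded. If
\begin{equation}\label{ln}
\limsup_{k\to\infty}\frac{l_k}{n_k}<1,
\end{equation}
or if $U$ has eventual inner connectivity $2$, then $\partial U$ is
uniformly perfect if and only if $(\Lambda_k)$ is bounded.
\end{thm}

Condition~\eqref{lm} implies that $l_k<n_k/2$, and~\eqref{big} implies
that $(\Lambda_k)$ is unbounded; see Remark~\ref{remB}. Hence Theorem~B
holds with~\eqref{lm} replaced by~\eqref{ln}, in particular by
$l_k=O(m_k)$. It holds without any such hypothesis if the left side
of~\eqref{big} is multiplied by $\theta_{k-1}$. Both statements are
best possible, so that the second question is also answered.

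\begin{thm}\label{thm4}
Let $(\eta_k)$ be a sequence in $(0,1)$ tending to $0$. There exist an
entire function $f$, an infinitely connected wandering domain $U$ of
$f$ with uniformly perfect boundary, and an increasing sequence
$(k_p)_{p\geq4}$ with the following properties:
\begin{itemize}
\item[(i)] $\theta_k\geq\eta_k$ and $l_k<m_k/\eta_k$ for all $k\geq1$;
\item[(ii)] the second assumption of Theorem~B holds along the indices
$k=k_p$, with $n_k-m_k=1$ and
$\theta_{k-1}\modulus(A_{k+1})\geq1/25$;
\item[(iii)] for $k=k_p$, the iterate $f^p$ maps a subdomain of
$\wt{U_{k+1-p}}$ univalently onto $\wt{A_{k+1}}$.
\end{itemize}
\end{thm}

By (iii), a large annulus can survive any given number of pull-backs
unchanged and still be destroyed later. Thus $\delta(V)$
in~\eqref{exact} cannot be replaced by the corresponding quantity for a
fixed number of pull-backs.

The function in~\cite[Theorem~1.3]{BZ} has a wandering domain with
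uniformly perfect boundary and infinite outer connectivity. Our last
result says how slowly such a function can grow. Here $M(r,f)$ is the
maximum modulus.

\begin{thm}\label{thm5}
If $\log M(r,f)=O((\log r)^2)$ and $\partial U$ is uniformly perfect,
then $U$ has eventual outer connectivity $2$. If $\psi(r)\to\infty$,
then this conclusion fails for some $f$ with
$\log M(r,f)\leq\psi(r)(\log r)^2$ for large $r$.
\end{thm}

In section~\ref{family} we apply these results to the infinite products
of~\cite[Theorem~1.2]{BZ}, including the borderline case not treated
there.

The device of iterating a curve until it first surrounds the origin is
taken from~\cite{BZ}. Cutting a domain along level curves and keeping
track of moduli by degrees is familiar from the work of Branner and
Hubbard~\cite{BH} and DeMarco and McMullen~\cite{DM} on polynomials.
Our examples are infinite products in the tradition of Baker's.

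\section{Preliminaries}

Let $g:G\to H$ be a proper holomorphic map of degree $d$ between
bounded simply connected domains, and let $D\subset H$ be a simply
connected domain. The components of $g^{-1}(D)$ are simply connected
and are mapped properly onto $D$. By the Riemann--Hurwitz formula, $g$
has $d-1$ critical points, and
\begin{equation}\label{RH}
g^{-1}(D)\text{ has }d-q\text{ components},
\end{equation}
where $q$ is the number of critical points mapped into $D$.

The first lemma is the classical count which shows that a polynomial
has at most one totally ramified finite value. It takes the place
of~\cite[Lemma~2.3]{BZ}.

\begin{lemma}\label{pair}
Let $g$ be as above and let $D_1,D_2\subset H$ be disjoint simply
connected domains. Then $g$ is univalent on some component of
$g^{-1}(D_1)$ or of $g^{-1}(D_2)$.
\end{lemma}

\begin{proof}
By~\eqref{RH}, the two preimages together have at least $2d-(d-1)=d+1$
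components. The degrees on these components add up to $2d$, so one of
them is~$1$.
\end{proof}

The next lemma shows that critical values in an annulus cost at most a
factor $2$ when the annulus is pulled back.

\begin{lemma}\label{half}
Let $W$ be a bounded simply connected domain, let $g:W\to D(0,R)$ be
proper of degree $d$, and let $0<r<R$. Then there exist
$A'=\ann(0;r',R')\subset\ann(0;r,R)$ and a component $W'$ of
$g^{-1}(D(0,R'))$ such that $Y=W'\cap g^{-1}(A')$ is an annulus
containing no critical point, $\wt Y=W'$, and
\[
\modulus(Y)\geq\frac{\log(R/r)}{4\pi d}.
\]
\end{lemma}

\begin{proof}
We use induction on $d$. Put $s=\sqrt{rR}$. Suppose first that
$A'=\ann(0;s,R)$ contains no critical value, as is the case if $d=1$.
We may regard $g/R$ as a finite Blaschke product. By the maximum
principle, every component of $Y=g^{-1}(A')$ reaches the boundary, so
$Y$ is connected. Hence $Y$ is an annulus which covers $A'$ with degree
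$d$, and $\wt Y=W$. Its modulus is
$\log(R/s)/(2\pi d)=\log(R/r)/(4\pi d)$.

Otherwise $g^{-1}(D(0,s))$ is disconnected, by~\eqref{RH}, and $g$ has
degree at most $d/2$ on one of its components. We apply the induction
hypothesis to this component, with $s$ in place of $R$. Since
$\log(s/r)=\frac12\log(R/r)$, this gives the required bound.
\end{proof}

The following is a consequence of Teichm\"uller's inequality
$2\pi\modulus(Y)\leq\log(16(1+R/r))$, where $r$ is the largest modulus
on the bounded complementary component of $Y$ and $R$ the smallest
modulus on the unbounded one; see~\cite[Chapter~4]{Ahl}.

\begin{lemma}\label{teich}
Let $Y$ be a bounded annulus with $0\in\wt Y\setminus\overline Y$ and
$\modulus(Y)>1$. Then $Y$ contains an annulus $A=\ann(0;r,R)$ with
$\modulus(A)\geq\modulus(Y)-1$.
\end{lemma}

The remaining two lemmas concern the domains $U_k$. Both are
essentially known, and we include the short proofs.

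\begin{lemma}\label{proper}
The map $f:\wt{U_k}\to\wt{U_{k+1}}$ is proper of degree $n_k$, and
$\wt{U_k}\cap f^{-1}(U_{k+1})=U_k$. If $k\geq1$, then
$l_k\leq n_k-n_{k-1}$, and $V\cap K_k=\emptyset$ for every pair $(A,V)$
of order $k$.
\end{lemma}

\begin{proof}
Every point of $\wt{U_k}$ lies inside a Jordan curve in $U_k$, so
$f(\wt{U_k})\subset\wt{U_{k+1}}$ by the open mapping theorem. Suppose
that $z\in\partial\wt{U_k}$ and $f(z)\in\wt{U_{k+1}}$. Take a Jordan
domain $D$ with $f(z)\in D$ and $\partial D\subset U_{k+1}$, and let
$G$ be the component of $f^{-1}(D)$ containing $z$. By~\eqref{norm},
$G$ does not meet $U_{k+1}$. So $G$ is bounded and simply connected,
and $\partial G$ is a connected subset of $F(f)$. As $U_k$ meets $G$
but is not contained in it, we have $\partial G\subset U_k$. Thus
$z\in\wt{U_k}$, a contradiction. Hence the map is proper, and its
degree is the number of zeros. Any other component of $f^{-1}(U_{k+1})$
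in $\wt{U_k}$ would be relatively compact in $\wt{U_k}$. This is
impossible, since its image $U_{k+1}$ is not relatively compact in
$\wt{U_{k+1}}$.

Let $k\geq1$. The $n_{k-1}-1$ critical points in $\wt{U_{k-1}}$ are
mapped into $\wt{U_k}\subset K_{k+1}$, so $l_k\leq n_k-n_{k-1}$. The
connected set $f(K_k)$ does not meet $U_{k+1}$ and contains the point
$f(0)\in K_{k+1}$. Hence $f(K_k)\subset K_{k+1}\subset\wt A$. Thus
$K_k$ lies in the component of $f^{-1}(\wt A)$ containing $0$, which is
not $V$.
\end{proof}

Since $f$ is transcendental and the $\wt{U_k}$ exhaust the plane, we
have $n_k\to\infty$. Let $L(r,f)$ denote the minimum modulus of $f$.

\begin{lemma}\label{circle}
We have $\log L(r,f)\sim\log M(r,f)$ as $k\to\infty$, uniformly for
$r_k\leq r\leq r_k^{1+\alpha/2}$. Moreover,
$L(r_k^{1+\alpha/2},f)>M(r_k,f)\geq r_{k+1}$ for large $k$.
\end{lemma}

\begin{proof}
For large $k$ the function $\log|f|$ is positive and harmonic in
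$\ann(0;r_k^{1-\alpha},r_k^{1+\alpha})$, so the first claim follows
from Harnack's inequality. The second follows from the first, because
$\log M(r,f)/\log r$ is eventually increasing;
cf.~\cite[Theorems~2.2 and~3.1]{BRS}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Let $A=\ann(0;r,R)\subset U_k$ and let $W$ be a component of
$\{|f^k|<R\}$ in $\wt U$. By Lemma~\ref{proper}, $f^k:W\to D(0,R)$ is
proper of degree $\nu(W,f^k)$, and the annulus $Y$ given by
Lemma~\ref{half} lies in $U$. Since $\wt Y$ contains a zero of $f^k$
and $0\notin U_k$, we have $\wt Y\not\subset U$. Therefore
\begin{equation}\label{lower}
\modulus(A)\leq2\mu(U)\,\nu(W,f^k).
\end{equation}
Taking $r=\rho_k$ gives the first inequality in~\eqref{two}.

For the second, let $Y\subset U$ be an annulus with
$\wt Y\not\subset U$. Decreasing its modulus arbitrarily little, we may
assume that $\overline Y\subset U$. Let $\varrho$ be the density of the
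hyperbolic metric of $Y$, with curvature $-1$, and let $\gamma$ be the
core geodesic. Its hyperbolic length is $\ell=\pi/\modulus(Y)$.

By Theorem~A, part (iii), we have $f^k(Y)\subset B_k$ for large $k$.
Then $u=\log(|f^k|/\rho_k)$ is positive and harmonic in $Y$, and
Harnack's inequality, applied on the universal cover, gives
$|\nabla u|\leq\varrho u$. Put $R=\min_\gamma|f^k|$, so that
$\rho_k<R<\sigma_k$. If a point of $\gamma$ is joined to the minimum
point by an arc of hyperbolic length $t$, then
$u\leq e^t\log(R/\rho_k)$ at this point. By the argument principle, the
number $\nu$ of zeros of $f^k$ inside $\gamma$ satisfies
\begin{equation}\label{flux}
2\pi\nu\leq\int_\gamma|\nabla u|\,|dz|
\leq\int_\gamma u\varrho\,|dz|
\leq2\bigl(e^{\ell/2}-1\bigr)\log\frac R{\rho_k}.
\end{equation}

The interior of $\gamma$ contains a point $z\in\wt U\setminus U$. We
have $f^k(z)\notin B_k$ by Lemma~\ref{proper}, and hence
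$|f^k(z)|\leq\rho_k$ by the maximum principle. The component $W$ of
$\{|f^k|<R\}$ containing $z$ lies inside $\gamma$, so
$1\leq\nu(W,f^k)\leq\nu$. Since $1/(e^x-1)\geq1/x-1/2$ for $x>0$, it
follows from~\eqref{flux} that
\[
\Theta_k\geq\frac1{2(e^{\ell/2}-1)}\geq\frac1\ell-\frac14
=\frac{\modulus(Y)}\pi-\frac14
\]
for all large $k$. This proves~\eqref{two}.

\section{Proof of Theorems~\ref{thm2} and~\ref{thm3}}

Let $(A,V)$ be a pair of order $k$, and let $W\subset\wt U$ be a
component of $f^{-k}(V)$ which is mapped with degree $\delta(V)$. Then
$\nu(W,f^{k+1})=\nu(V,f)\delta(V)$. So~\eqref{lower} shows that the
supremum in~\eqref{exact} is at most $2\mu(U)$.

Conversely, suppose that this supremum has a finite value $\Lambda$.
Let $n$ be large, and apply Lemma~\ref{half} to $f^n$ on one of the
components occurring in the definition of $\Theta_n$, with $r=\rho_n$.
We obtain annuli $Y\subset U$ and $A'\subset B_n$. By
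Theorem~\ref{thm1} it suffices to bound $\modulus(Y)$ by a constant
that depends only on $U$ and $\Lambda$. We may assume that
$\modulus(Y)>1$. If $0\in\wt Y$, then
$2\pi\modulus(Y)\leq\log(\sup_U|z|/\inf_U|z|)$. So let $0\notin\wt Y$.
Since $0\in f^n(\wt Y)$, there exists $k<n$ with
\[
0\notin f^k(\wt Y)\quad\text{and}\quad 0\in f^{k+1}(\wt Y).
\]

The set $G=f^{k+1}(\wt Y)$ is a component of the preimage of $\wt{A'}$
under $f^{n-k-1}$. Thus $G$ is simply connected and
$f^{k+1}:\wt Y\to G$ is proper, say of degree $d$. Put
$Y'=f^{k+1}(Y)$. This is the preimage of $A'$ in $G$, so that
$G\setminus Y'$ is compact and $Y$ is the full preimage of $Y'$ in
$\wt Y$. As $f^n$ has no critical point in $Y$, the map
$f^{k+1}:Y\to Y'$ is a covering of degree $d$. Hence $Y'$ is an annulus
in $U_{k+1}$ with $\wt{Y'}=G$ and $\modulus(Y')=d\modulus(Y)$.

By Lemma~\ref{teich}, $Y'$ contains an annulus $A=\ann(0;r,R)$ with
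$\modulus(A)\geq d\modulus(Y)-1$. Let $W$ be a component of
$\{|f^{k+1}|<R\}$ in $\wt Y$ and put $V=f^k(W)$. Then $(A,V)$ is a pair
of order $k$, and $\nu(V,f)\delta(V)\leq\nu(W,f^{k+1})\leq d$. Thus
$d\modulus(Y)-1\leq\Lambda d$, and so $\modulus(Y)\leq\Lambda+1$. This
proves the first assertion of Theorem~\ref{thm2}.

To prove (i), let $s$ be the number of components of $f^{-1}(V)$ in
$\wt{U_{k-1}}$. Since $V\cap K_k=\emptyset$, we deduce from~\eqref{RH}
and Lemma~\ref{proper} that
\[
s\geq n_{k-1}-l_{k-1}\geq n_{k-2}\geq2
\]
for large $k$. The degrees of $f$ on these components add up to
$n_{k-1}$. So the two smallest degrees are at most
$n_{k-1}/(s-1)\leq2n_{k-1}/s\leq2/\theta_{k-1}$. By Lemma~\ref{pair},
applied to $f^{k-1}:\wt U\to\wt{U_{k-1}}$, one of the two corresponding
components has a univalent preimage in $\wt U$. Hence
$\delta(V)\leq2/\theta_{k-1}$.

To prove (ii), let $\mathcal V$ be the family of all $V$ that occur in
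a pair of order $k$ and satisfy $\delta(V)>1$. If $\mathcal V$ is
empty, put $\zeta_k=0$. Otherwise any two members of $\mathcal V$
intersect, by Lemma~\ref{pair}. Being components of sublevel sets of
$|f|$, they are therefore nested. Choose $V_0\in\mathcal V$ with
$\nu(V_0,f)$ minimal and let $\zeta_k$ be a zero of $f$ in $V_0$. Then
$\zeta_k$ belongs to every member of $\mathcal V$.

Suppose now that $\mu(U)<\infty$ and that $k$ is large.
By~\eqref{lower} with $A=\ann(0;r_k^{1-\alpha},r_k)$, no subdomain of
$\wt U$ is mapped univalently onto $D(0,r_k)$ by $f^k$. So
Lemma~\ref{pair} shows that
\begin{equation}\label{meet}
V\cap D(0,r_k)\neq\emptyset\quad\text{for all }V\in\mathcal V .
\end{equation}
Let $V_0$ be a component of $\{|f|<R\}$. If $V_0$ met the circle
$|z|=r_k^{1+\alpha/2}$, then Lemma~\ref{circle} would give
$R>M(r_k,f)$, and~\eqref{meet} would give $D(0,r_k)\subset V_0$. This
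contradicts $0\notin V_0$. Thus $|\zeta_k|<r_k^{1+\alpha/2}$. Since $f$
has no zeros in $B_k$, we conclude that $|\zeta_k|<r_k$. This completes
the proof of Theorem~\ref{thm2}.

Each $\Lambda_k$ is finite, because $U_{k+1}$ is bounded and bounded
away from $0$. So the first two assertions of Theorem~\ref{thm3} follow
from~\eqref{exact} and the inequalities
$1\leq\delta(V)\leq2/\theta_{k-1}$, and they imply the assertion
about~\eqref{ln}. Finally, suppose that $\partial U$ is uniformly
perfect and that $U$ has eventual inner connectivity $2$. For large
$k$, all zeros of $f$ in $D(0,r_k)$ then lie in $K_k$. Hence
$\zeta_k\in K_k$, so that $\delta(V)=1$ for all pairs of order $k$, by
Lemma~\ref{proper}. Now~\eqref{exact} shows that $(\Lambda_k)$ is
bounded.

\begin{remark}\label{remB}
Let $A_{k+1}$ be as in Theorem~B, and let $A\subset A_{k+1}$ be given
by Lemma~\ref{teich}. Then $\wt A$ omits a critical value of
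$f|_{\wt{U_k}}$. By~\eqref{RH} there is a pair $(A,V)$ of order $k$,
and $\nu(V,f)\leq n_k-m_k$ by Lemma~\ref{proper}. Thus
\[
\Lambda_k\geq\frac{\modulus(A_{k+1})-1}{n_k-m_k}.
\]
As noted in~\cite{BZ}, we always have $l_k+m_k\leq n_k$. So~\eqref{lm}
gives $l_k<n_k/2$, and $l_k=O(m_k)$ gives~\eqref{ln}.
\end{remark}

\section{Proof of Theorem~\ref{thm4}}

After rescaling, $f$ will be close to a sequence of polynomials of four
kinds. For integers $d\geq20$ and $4\leq p\leq d$ these are $z^d$ and
\[
S(z)=(1+z^d)^p-1,\qquad T(z)=(1+z)G(z)^p-1,\qquad
Z(z)=\lambda z^d(1+z).
\]
Here $G$ is the Taylor polynomial of degree $d-1$ of $(1+z)^{-1/p}$ at
$0$, and $\lambda=e^p(d+1)(1+1/d)^d$. The polynomial $Z$ creates a
large annulus around $-1$, the polynomial $T$ passes it back unchanged,
and $S$ divides its modulus by $p$.

\begin{lemma}\label{poly}
Let $g$ be one of these four polynomials.
\begin{itemize}
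\item[(a)] $g$ has a zero of order $d$ at $0$, and $\deg g\leq pd$. We
have $|g(z)|<1/8$ for $|z|\leq1/4$ and $|g(z)|\geq2|z|$ for $|z|\geq8$.
All zeros and critical points of $g$ other than $0$ lie in
$\ann(0;1/4,8)$.
\item[(b)] $S$ and $T$ map their non-zero critical points to $-1$. All
zeros of $S+1$ and $T+1$ have multiplicity $p$, except that $-1$ is a
simple zero of $T+1$.
\item[(c)] The only non-zero critical point of $Z$ is $c=-d/(d+1)$, and
$\min_{|z|=|c|}|Z(z)|=|Z(c)|=e^p$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (c) and the assertions on $S$ in (b) are immediate. The polynomial
$T$ has $p(d-1)$ critical points. Since $T(z)=O(z^d)$, at least $d-1$
of them are at $0$, and at least $(p-1)(d-1)$ are at the zeros of $G$.
So equality holds in both cases. Hence $T$ vanishes to order exactly
$d$ at $0$, the zeros of $G$ are simple and different from $-1$, and
(b) follows.

The estimates in (a) are clear for $z^d$ and $S$. For $Z$ they follow
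from $1\leq\lambda\leq e^{d+1}(d+1)$ and $d\geq20$. Write
$(1+z)^{-1/p}=\sum b_iz^i$. For $i\geq1$ we have
$1/(pi)\leq|b_i|\leq1/p$ and $|b_i|\leq2|b_{i+1}|$. If $|z|\leq1/4$,
then $|(1+z)^{1/p}G(z)-1|\leq2\cdot4^{-d}/p$, and so
$|T(z)|\leq\exp(2\cdot4^{-d})-1<1/8$. If $|z|\geq8$, then
$|G(z)|\geq\frac23|b_{d-1}||z|^{d-1}-1\geq2$, and so $|T(z)|\geq2|z|$.

It follows that the zeros lie in $D(0,8)$, and by the Gauss--Lucas
theorem so do the critical points. The component of $\{|g|<1\}$ that
contains $\overline{D(0,1/4)}$ contains no critical point other than
$0$, by (b) and (c). So it is mapped with degree $d$ and contains no
other zero.
\end{proof}

We shall choose integers $k_4<k_5<\cdots$ such that the \emph{blocks}
$I_p=\{k_p-p,\dots,k_p\}$ are far from $0$ and from each other. Put
$d_{-1}=20$. For $k\geq0$ define $g_k$ and $d_k=\deg g_k$ recursively,
using the parameter $d=d_{k-1}$ and, for $k\in I_p$, the parameter $p$:
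\[
g_k=\begin{cases}
S&\text{if }k=k_p-p,\\
T&\text{if }k_p-p<k<k_p,\\
Z&\text{if }k=k_p,\\
z^d&\text{if $k$ lies in no block.}
\end{cases}
\]
Every block increases the degree, so $p\leq d$ throughout. Note that
the polynomials which occur in a block, and in particular their
degrees, do not depend on the choice of the $k_p$.

Write $g_k(z)=u_kz^{d_{k-1}}+\dots+v_kz^{d_k}$ and
$Q_k(z)=g_k(z)/(u_kz^{d_{k-1}})$. Put $s_0=1$, $t_0=100$ and
\[
s_{k+1}=t_ks_k,\qquad t_{k+1}=\frac{v_k}{u_{k+1}}\,t_k^{d_k}.
\]
We have $t_{k+1}=t_k^{d_k}$ unless $k$ or $k+1$ lies in a block. By
choosing $k_4,k_5,\dots$ successively large enough, we can therefore
make each of the numbers $\tau_p=|t_{k_p-p-1}|$ exceed any prescribed
bound. In particular, we can arrange that $\tau_p>8e^p$, that
$|t_{k+1}|\geq|t_k|^2$ for all $k$, and that
\begin{equation}\label{low}
|t_{k+1}g_{k+1}(z)|=|v_k|\,(|t_k|/4)^{d_k}\,|Q_{k+1}(z)|>16
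\quad\text{for }|z|=1/4
\end{equation}
and all $k$. We also require that $\eta_k\leq1/p$ for $k\geq k_p-p$.

If the $\tau_p$ grow fast enough, then
\[
f(z)=s_1z^{20}\prod_{k=0}^\infty Q_k(z/s_k)
\]
is a transcendental entire function. Put $f_k(z)=f(s_kz)/s_{k+1}$. The
recursion for $t_k$ shows, by induction on $k$, that $f_k=g_kE_k$,
where
\[
E_k(z)=\prod_{i<k}\prod_w\left(1-\frac{ws_i}{s_kz}\right)
\prod_{i>k}\prod_w\left(1-\frac{s_kz}{ws_i}\right)
\]
and $w$ runs through the non-zero zeros of $g_i$. For
$1/4\leq|z|\leq9$, a factor with index $i$ differs from $1$ by at most
$36/|t_{\max\{i,k\}-1}|$. The sum of these bounds is at most
$36\sum_{q\geq4}d_{k_q}/\tau_q$ for every $k$, and at most
$36\sum_{q\geq p}d_{k_q}/\tau_q$ for $k\in I_p$. Given positive numbers
$\eps_p$, we can thus achieve that $|E_k(z)-1|\leq1/4$ for
$1/4\leq|z|\leq9$ and all $k$, and that
\begin{equation}\label{approx}
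|f_k(z)-g_k(z)|\leq\eps_p\quad\text{for }|z|\leq9\text{ and }k\in I_p .
\end{equation}
The number $\eps_p$ will be chosen below, depending only on the
polynomials of the block $I_p$.

Let $X_k=\ann(0;8|s_k|,|s_{k+1}|/4)$. By Lemma~\ref{poly}
and~\eqref{low}, $f$ has no zeros in $\overline{X_k}$, we have
$|f|>8|s_{k+1}|$ on $\partial X_k$, and $|f|<|s_{k+2}|/4$ on the outer
boundary circle. Hence $f(X_k)\subset X_{k+1}$. So $X_k$ lies in a
component $U_k$ of $F(f)$ in which the iterates tend to $\infty$. Since
$0$ is a superattracting fixed point, $U=U_0$ is multiply connected and
hence wandering. As the $U_k$ are disjoint, \eqref{norm} holds and
\begin{equation}\label{size}
D(0,|s_{k+1}|/4)\subset\wt{U_k}\subset D(0,8|s_{k+1}|).
\end{equation}

Now fix $p$ and put $k=k_p$ and $j=k-p$. Let $c$ be the non-zero
critical point of $g_k$, and let $\Delta$ be a disk centred at $-1$ on
which $|g_k|<1/8$. We claim that the following statements hold if
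$\eps_p$ is small.
\begin{itemize}
\item[(1)] $|f_k|<1/4$ in $\Delta$, and $|f_k(z)|>8$ for $|z|=|c|$.
\item[(2)] For $i\in I_p$, the function $f_i$ has $d_{i-1}-1$ critical
points in $D(0,1/4)$ and $d_i-d_{i-1}$ further ones in $D(0,8)$. Let
$\xi$ be one of the latter. If $i<k$, then $1/2<|f_i(\xi)|<2$ and
$(f_{k-1}\circ\dots\circ f_i)(\xi)\in\Delta$. If $i=k$, then
$e^p/2<|f_k(\xi)|<2e^p$.
\item[(3)] There are disjoint disks in $D(0,8)$ which
$\Phi=f_{k-1}\circ\dots\circ f_j$ maps into $\Delta$, such that
$\Phi+1$ has at least $p$ zeros in each of them and
$d_j\cdots d_{k-1}$ zeros in their union.
\item[(4)] $f_k\circ\dots\circ f_{j+1}$ maps a subdomain of $D(0,8)$
univalently onto $D(0,e^p/2)$.
\end{itemize}
By~\eqref{approx} and the theorems of Hurwitz and Rouch\'e, it suffices
to check these statements for the $g_i$, with $e^p$ in place of $e^p/2$
in (4). Here all orbits involved stay in $D(0,8)$ until the last step,
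by Lemma~\ref{poly}(a). Statements (1) and (2) follow at once from that
lemma.

For (3), let $z$ be mapped to $-1$ by $g_{k-1}\circ\dots\circ g_j$, and
consider the first of these maps that sends the orbit of $z$ to $-1$.
Either this map is $S$, or it is $T$ and is applied to a point other
than $-1$. In both cases its local degree is $p$. So we may take small
disks around the points $z$.

For (4), let $D_k$ be the component of $\{|g_k|<e^p\}$ containing $-1$.
It lies in $D(0,8)\setminus\{0\}$ and contains no critical point, so it
is mapped univalently onto $D(0,e^p)$. For $i=k-1,\dots,j+1$ let $D_i$
be the component of $g_i^{-1}(D_{i+1})$ containing $-1$. Then
$0\notin D_i$. The map $g_i:D_i\to D_{i+1}$ can be branched only over
$-1$, so by~\eqref{RH} the point $-1$ has only one preimage in $D_i$.
This preimage is simple, and hence the map is univalent. This proves
the claim.

By (1) and~\eqref{size}, the domain $\wt{U_{k-1}}$ lies inside the
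circle $|z|=|cs_k|$, while $s_k\Delta$ lies outside. Hence none of the
critical points $s_i\xi$ given by (2) lies in $\wt{U_{i-1}}$. It
follows that $\wt{U_{i-1}}$ contains exactly $d_{i-1}-1$ critical
points, so that $n_{i-1}=d_{i-1}$ for $i\in I_p$. If $i\geq1$ lies in
no block, the same equation follows by counting the zeros in the two
disks in~\eqref{size}. Thus $n_i=d_i$ for all $i$. The critical points
in $\wt{U_i}\setminus\wt{U_{i-1}}$ are exactly the points $s_i\xi$ if
$i$ lies in a block, and there are none otherwise.

We can now verify~\eqref{exact}. Let $(A,V)$ be a pair of order $i$,
with $A=\ann(0;r,R)$. Then $r\geq|s_{i+1}|/4$ by~\eqref{size}, and
$D(0,R)$ omits a critical value of $f|_{\wt{U_i}}$ by~\eqref{RH}. If
$i$ is not one of the $k_p$, this gives $R\leq8|s_{i+1}|$ and hence
$\modulus(A)<1$. If $i=k=k_p$, it gives $R\leq2e^p|s_{k+1}|$ and hence
$\modulus(A)<p$.

In the second case $-s_k$ is the only zero in
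$\wt{U_k}\setminus\wt{U_{k-1}}$. Therefore $-s_k\in V$, and
$s_k\Delta\subset V$ by (1). The map $f^p:\wt{U_j}\to\wt{U_k}$ has
degree $d_j\cdots d_{k-1}$. So the disks in (3), multiplied by $s_j$,
contain all preimages of $-s_k$ in $\wt{U_j}$. Every component of
$f^{-p}(V)$ in $\wt{U_j}$ thus contains one of these disks and is
mapped with degree at least $p$. Hence $\delta(V)\geq p$. In both cases
the quotient in~\eqref{exact} is less than $1$, so $\partial U$ is
uniformly perfect.

It remains to check (i)--(iii). We have $n_i\leq pn_{i-1}$ for
$i\in I_p$, and $n_i=n_{i-1}$ outside the blocks. Since
$l_i\leq n_i-n_{i-1}$ and $m_i\geq n_{i-1}$, this gives (i), and also
$\theta_i\geq1/p$ for $i\in I_p$. For $k=k_p$ put
\[
A_{k+1}=\ann\left(0;8|s_{k+1}|,e^p|s_{k+1}|/2\right)\subset X_{k+1}.
\]
By (2), the critical point $s_k\xi$ is mapped into
$X_{k+1}\setminus\wt{A_{k+1}}$ and therefore lies in $U_k$. In
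particular, $U$ is infinitely connected~\cite[Theorem~1.7]{BRS}. The
other critical points in $\wt{U_k}$ are mapped into $K_{k+1}$. Those
outside $\wt{U_k}$ belong to later blocks and are mapped outside
$\wt{U_{k+1}}$, by (2) and~\eqref{size}. So $A_{k+1}$ has the
separation property required in Theorem~B. Remark~\ref{remB} shows that
$n_k>m_k$, and as $m_k\geq n_{k-1}=n_k-1$, we have $n_k-m_k=1$. Finally,
$\modulus(A_{k+1})=(p-\log16)/(2\pi)\geq p/25$. This proves (ii), and
(iii) follows from (4).

\section{Proof of Theorem~\ref{thm5}}

Suppose that $\partial U$ is uniformly perfect and that $U$ does not
have eventual outer connectivity $2$. Put
$G_k=\wt{U_k}\setminus\overline{D(0,r_k)}$.

We show first that infinitely many $G_k$ contain a zero of $f$. If not,
then for large $k$ Lemma~\ref{circle} and the minimum principle give
$|f|>r_{k+1}$ on $\wt{U_k}\setminus D(0,r_k^{1+\alpha/2})$. Hence $f$
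maps $G_k\setminus U_k$ into $G_{k+1}$, and the iterates omit a
neighbourhood of $0$ on $G_k$. By Montel's theorem $G_k\subset U_k$, so
the eventual outer connectivity is $2$, contrary to our assumption.

Let $k$ be large and let $V$ be a component of $\{|f|<r_{k+1}\}$ that
contains a zero in $G_k$. By Lemma~\ref{circle}, $V$ does not meet
$D(0,r_k)$. So $V$ forms a pair with
$A=\ann(0;r_{k+1}^{1-\alpha},r_{k+1})$, and $\delta(V)=1$
by~\eqref{meet}. Let $n(r)$ be the number of zeros of $f$ in
$\overline{D(0,r)}$. By~\eqref{exact} there exists $c>0$ such that
\begin{equation}\label{many}
n(r_{k+1})\geq\nu(V,f)\geq c\log r_{k+1}
\quad\text{for infinitely many }k.
\end{equation}

Put $N(r)=\int_1^rn(t)\,dt/t$. By Theorem~A, part (iv), there exists
$z_1\in U$ with $1<h(z_1)<1+\alpha/2$. Put $r_k'=|f^k(z_1)|$. Jensen's
formula and Lemma~\ref{circle} yield $N(r_k)\sim\log r_{k+1}$ and
$N(r_k')\sim\log r_{k+1}'\sim h(z_1)N(r_k)$. Since there are no zeros
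in $B_k$, we also have
\[
N(r_k')-N(r_k)=n(r_k)\log(r_k'/r_k)\sim(h(z_1)-1)\,n(r_k)\log r_k .
\]
Hence $N(r_k)\sim n(r_k)\log r_k$. For $0<\eps<1$ we have
\[
N(r_k)\leq\bigl(\eps\,n(r_k^\eps)+(1-\eps)\,n(r_k)\bigr)\log r_k,
\]
and so $n(r_k^\eps)\sim n(r_k)$. Now~\eqref{many} shows that
$n(r)\geq c\log r/(2\eps)$ for certain arbitrarily large $r$. As $\eps$
is arbitrary and $\log M(r^2,f)\geq n(r)\log r-O(1)$, we conclude that
$\log M(r,f)\neq O((\log r)^2)$. This proves the first assertion.

For the second we may assume that $\psi$ is non-decreasing. We use a
sparse variant of the product in~\cite[Theorem~1.3]{BZ}, namely
\[
f(z)=z^2\prod_{j=1}^\infty\left(1+\frac z{a_j}\right)^{q_j},
\qquad q_j=\lceil d_{j-1}\log a_j\rceil .
\]
Here $e\leq a_1<a_2<\cdots$, and $d_j$ is the degree of the $j$-th
partial product $P_j(z)=c_jz^{d_j}+\cdots$, with $P_0(z)=z^2$.

Along with the $a_j$ we construct integers $k_j$ and annuli
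$X_k=\ann(0;x_k,y_k)$ such that $P_j(\overline{X_k})\subset X_{k+1}$
for $k<k_j$ and such that, for $k=k_j$,
\begin{equation}\label{ind}
c_jx_k^{d_j}\geq100y_k
\quad\text{and}\quad
\frac12\leq\frac{|P_j(z)|}{c_j|z|^{d_j}}\leq2\ \text{ for }|z|\geq x_k .
\end{equation}
We start with $k_0=0$, $x_0=200$ and $y_0=400$. Suppose that step $j$
is complete, and write $c=c_j$ and $d=d_j$. For $k\geq k_j$ put
$x_{k+1}=cx_k^d/4$, $y_{k+1}=4cy_k^d$ and $\gamma_k=x_{k+1}/y_k$. Then
$\gamma_{k_j}\geq25$ and $\gamma_{k+1}=\gamma_k^d/16$. So
$\log\gamma_k$ is at least a positive multiple of $d^k$, while
$\log x_{k+1}=O(d^k)$.

Now take a large $k$, put $k_{j+1}=k+1$ and
$a=a_{j+1}=\sqrt{y_kx_{k+1}}$, and replace $y_{k+1}$ by the larger
number $4ca^d$. We have $y_k/a=a/x_{k+1}=\gamma_k^{-1/2}$, and
$q_{j+1}\gamma_k^{-1/2}\to0$ as $k\to\infty$. Hence $P_{j+1}/P_j\to1$
uniformly for $|z|\leq y_k$, and
$P_{j+1}(z)/(c_{j+1}z^{d_{j+1}})\to1$ uniformly for $|z|\geq x_{k+1}$.
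Moreover,
$c_{j+1}x_{k+1}^{d_{j+1}}/y_{k+1}=\gamma_k^{d_{j+1}/2}/4\to\infty$. So
the required inclusions and~\eqref{ind} hold for $j+1$ if $k$ is large.
We can also achieve that, with $a_0=1$,
\begin{equation}\label{sparse}
q_ja_{j-1}/a_j\leq2^{-j}\quad\text{and}\quad\psi(a_j)\geq12d_{j-1}
\quad\text{for all }j\geq1 .
\end{equation}

The product then converges and $f(X_k)\subset X_{k+1}$. As in the
previous section, $X_k$ lies in a multiply connected wandering domain
$U_k$, and~\eqref{norm} holds. Take $z_0\in X_0$. On $[-a_j,0]$ we have
$|f|\leq|P_{j-1}|<y_{k_j}$. For $k=k_j-1$ this segment is thus mapped
into $\wt{U_{k+1}}$, and so it lies in $\wt{U_k}$. Since
$-a_j\notin U_k$ and $a_j>y_k>r_k$, the eventual outer connectivity is
not $2$.

Let $(A,V)$ be a pair of large order, with $A=\ann(0;r,R)$ and $r\geq1$.
Then $V$ contains some $-a_j$, but not $0$. Hence
\[
R\leq\max_{[-a_j,0]}|f|\leq a_j^{d_{j-1}}\leq e^{q_j},
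\]
so that $\modulus(A)\leq q_j\leq\nu(V,f)$. By Theorem~\ref{thm3},
$\partial U$ is uniformly perfect.

Finally, let $a_j\leq r<a_{j+1}$. Since $(\log t)/t$ decreases for
$t\geq e$, we have $q_{j+1}r/a_{j+1}\leq2d_j\log r$. Also
$d_j\leq3d_{j-1}\log r$. Together with~\eqref{sparse} this gives
\[
\log M(r,f)\leq d_j\log r+2d_j\log r+1
\leq12d_{j-1}(\log r)^2\leq\psi(r)(\log r)^2 .
\]

\section{The products of Bergweiler and Zheng}\label{family}

In~\cite[Theorem~1.2]{BZ} the functions
\[
f(z)=Cz^N\prod_{k=1}^\infty\left(1-\frac z{a_k}\right),\qquad
|a_{k+1}|=P_k|a_k|^N\prod_{j=1}^k\left(1+\frac{|a_k|}{|a_j|}\right),
\]
are considered, where now the $P_k$ are positive numbers with
$P_k^{1/k}\to1$, and $|a_{k+1}|\geq2|a_k|$ for large $k$. It is shown
there that, for large $k$ and certain $\eps_k\to0$, the annulus
$\ann(0;(1+\eps_k)|a_k|,(1-\eps_k)|a_{k+1}|)$ lies in a wandering domain
$U_k$. The question whether $\partial U_k$ is uniformly perfect is
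decided except when $\liminf kP_k>0$ and $\limsup kP_k=|C|/(2e)$. In
all cases we have the following statement.

\emph{The boundary of $U_k$ is uniformly perfect if and only if
$\liminf_{k\to\infty}kP_k>0$ and the eventual outer connectivity
is~$2$.}

The first condition is necessary by~\cite[Theorem~1.2]{BZ}. The second
is necessary by Theorem~\ref{thm5}, since $\log M(r,f)=O((\log r)^2)$.
Suppose that both hold. For large $k$ we then have
$a_{k+1}\notin\wt{U_k}$. So if $(A,V)$ is a pair of order $k$, with
$A=\ann(0;r,R)$, then $a_k\in V$, and $R$ is at most the maximum of
$|f|$ on the segment $[0,a_k]$. By~\cite[Section~4]{BZ} we have
$M(|a_k|/2,f)\leq|a_{k+1}|/2$ and
\[
|f(wa_k)|\sim\frac{|C|}{2P_k}\,w^{k-1+N}(1-w)\,|a_{k+1}|
\quad\text{uniformly for }\tfrac12\leq w<1 .
\]
Since $w^{k-1+N}(1-w)\leq1/k$, it follows that $R=O(|a_{k+1}|)$. On the
other hand, $r\geq(1-\eps_k)|a_{k+1}|$. Thus $(\Lambda_k)$ is bounded,
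and Theorem~\ref{thm3} applies.

\end{document}
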